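\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\R^d}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}

\title[Bernstein numbers of limiting Sobolev embeddings]{Bernstein numbers of limiting Sobolev embeddings for elliptic and canceling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
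\subjclass[2020]{46E35, 47B06, 35A23}
\keywords{Canceling operators, Bourgain--Brezis inequalities, Bernstein numbers, finite strict singularity, change of density}

\begin{document}

\begin{abstract}
The limiting Sobolev inequalities in which the gradient is replaced by a homogeneous elliptic operator, measured in $L^1$, define non-compact embeddings. The exact order of their Bernstein numbers is determined for every canceling operator and every Lorentz target. In particular, each inequality in Van Schaftingen's characterization defines a finitely strictly singular embedding into $L^{d/(d-1)}$, whose Bernstein numbers are asymptotic to a positive multiple of $n^{-1/d}$. For the embedding into $L^\infty$, they are asymptotic to a positive multiple of $1/n$ whenever the embedding is bounded. No Poincar\'e inequality is required.
\end{abstract}
\maketitle

\section{Introduction}

In elasticity, electromagnetism and Hodge theory, one usually controls only certain combinations $A(D)u$ of the derivatives of a vector field $u$. When $A(D)$ is elliptic and $A(D)u\in L^r(\rd)$ with $1<r<\infty$, the Calder\'on--Zygmund theory recovers all the derivatives of top order. This is no longer so for $r=1$. Nevertheless, the Sobolev inequality survives in important cases, such as:
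\begin{enumerate}[(i)]
\item the symmetric gradient (\cite{S:73});
\item the Hodge operator $(\mathrm d,\mathrm d^*)$ on forms of degree between $2$ and $d-2$ (\cite{BB:07,LS:05}).
\end{enumerate}
Van Schaftingen \cite{VS:13} found the general rule. For an operator of order $k$, the norm of $\nabla^{k-1}u$ in $L^{d/(d-1)}$ is controlled by $\|A(D)u\|_{L^1}$ exactly when $A(D)$ is elliptic and canceling.

This paper concerns the maps $Iu=\nabla^{k-m}u$ arising from such inequalities, that is,
\begin{align}
I&\colon V_0^A(\Omega)\to L^{p,q}(\Omega), &&1\le m\le\min\{k,d-1\},\quad p=\frac d{d-m},\label{emb:lor}
\intertext{and}
I&\colon V_0^A(\Omega)\to L^\infty(\Omega), &&m=d\le k.\label{emb:inf}
\end{align}
Here $\Omega\subseteq\rd$ is open and $V_0^A(\Omega)$ carries the norm $\|A(D)u\|_{L^1}$ (see Section~\ref{sec:prel}). We call these maps embeddings. They are invariant under dilations, so none of them is compact. The natural substitute for compactness is finite strict singularity, which means that the Bernstein numbers $b_n(I)$ tend to zero. Their decay tells us how large a linear space can be if the Sobolev inequality is reversed on it with a given constant. We refer to \cite{EL:25} for a survey of this way of measuring non-compactness.

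For the full gradient much is known. Bourgain and Gromov \cite{BG:89} proved the finite strict singularity of the embeddings $W^{1,1}\to L^{d/(d-1)}$ and $W^{d,1}\to L^\infty$ on a cube. Lang and Mihula \cite{LM:23} showed that the Bernstein numbers of the critical embedding of order $m$ into a Lebesgue space are of order $n^{-m/d}$. They also showed that, for the optimal Lorentz target, these numbers are all equal to the norm.

The upper estimate in \cite{LM:23} rests on the Sobolev--Poincar\'e inequality on balls. For a general operator $A(D)$ this tool is unavailable. By \cite{GR:19}, the limiting Sobolev embedding on a ball holds only if the equation $A(D)u=0$ has a finite-dimensional space of solutions. This rules out the Hodge operator, and also such a simple canceling operator as $\nabla\Delta$. To our knowledge, it has not been known whether \eqref{emb:lor} and \eqref{emb:inf} are finitely strictly singular in general, nor what their Bernstein numbers are.

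We answer both questions. For every elliptic canceling operator and every $q\in[1,\infty]$, the embedding \eqref{emb:lor} satisfies
\[
b_n(I)\asymp n^{-\min\{\frac md,\,1-\frac1q\}}.
\]
For $q=\infty$ the same holds without cancellation. The embedding \eqref{emb:inf} satisfies $b_n(I)\asymp1/n$ for every elliptic operator for which it is bounded. For \eqref{emb:inf}, and for \eqref{emb:lor} with $q\le p$, the normalized Bernstein numbers even converge to a limit that does not depend on $\Omega$.

The proof works with the field $f=A(D)u$. In any $n$-dimensional space of fields we find a normalized element that has mass $O(1/n)$ and vanishing moments on each cell of a suitable dyadic partition. Such a field is small when tested against a smooth bump of any size and position. This nonlocal information takes the place of the Poincar\'e inequality. The use of a change of density, followed by linear conditions on sets of small mass, comes from \cite{BG:89,LM:23}. The other borrowed ideas are credited where they appear.

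Section~\ref{sec:prel} contains notation and the results that we quote. Section~\ref{sec:main} begins with the lower bounds and the auxiliary results. It then treats Lorentz targets (Theorem~\ref{thm:lor}) and the uniform norm (Theorem~\ref{thm:inf}).

\section{Preliminaries}\label{sec:prel}

Throughout, $d\ge2$, and $V$, $E$, $E'$ are nonzero finite-dimensional real Euclidean spaces. The letter $C$ denotes constants that may depend on these spaces, on $d$, on the exponents, and on the operator or kernel under consideration. They never depend on $n$, on $\Omega$, or on the functions involved. We write $q'$ for the exponent conjugate to $q$.

The $n$-th \emph{Bernstein number} of a bounded operator $T\colon X\to Y$ is
\[
b_n(T)=\sup_{\dim X_n=n}\ \inf_{x\in X_n,\ \|x\|=1}\|Tx\|,
\]
the supremum being over subspaces of $X$. By a perturbation of bases, it suffices to take $X_n$ inside any given dense subspace. We call $T$ \emph{finitely strictly singular} if $b_n(T)\to0$. We call it \emph{strictly singular} if it is not bounded below on any infinite-dimensional subspace.

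For $1<p<\infty$ and $1\le q\le\infty$, the \emph{Lorentz space} $L^{p,q}$ is defined by the (quasi)norm
\[
\|h\|_{p,q}=\|t^{1/p}h^*(t)\|_{L^q((0,\infty),\,\mathrm dt/t)},
\]
where $h^*$ is the nonincreasing rearrangement of $|h|$. These spaces increase with $q$, and $L^{p,p}=L^p$. We set $L^{\infty,\infty}=L^\infty$. For $0<\alpha<d$, the Riesz potential $R_\alpha h=|\cdot|^{\alpha-d}*h$ satisfies
\begin{equation}\label{eq:weak}
\|R_\alpha h\|_{d/(d-\alpha),\infty}\le C\|h\|_1.
\end{equation}

We need two facts about the standard Gaussian measure $\gamma$ on $\R^N$. If $\Phi$ is $1$-Lipschitz and $t>0$, then
\begin{equation}\label{eq:conc}
\gamma\Big(\Big\{\Phi\le\int\Phi\dd\gamma-t\Big\}\Big)\le e^{-t^2/2}.
\end{equation}
If $U_1,\dots,U_J$ are closed convex sets symmetric about the origin, then (\cite{R:14})
\begin{equation}\label{eq:gci}
\gamma(U_1\cap\dots\cap U_J)\ge\gamma(U_1)\cdots\gamma(U_J).
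\end{equation}

Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. A \emph{dyadic system} consists of nested partitions of $\rd$ into cubes of side $2^{-j}$, $j\in\Z$. By the one-third trick (e.g., see \cite{HLP:13}), there is a union $\D$ of $3^d$ dyadic systems such that
\begin{equation}\label{eq:third}
\text{every ball of radius $r$ lies in some $Q\in\D$ with $\ell(Q)\le12r$.}
\end{equation}

Let $A(D)=\sum_{|\beta|=k}A_\beta\partial^\beta$, where $k\ge1$ and the maps $A_\beta\colon V\to E$ are linear. The operator is \emph{elliptic} if $A(\xi)=\sum A_\beta\xi^\beta$ is injective for every $\xi\in\rd\setminus\{0\}$. We assume this from now on, and put
\[
A^\dagger(\xi)=(A(\xi)^*A(\xi))^{-1}A(\xi)^*,\qquad E_0=\bigcap_{\xi\ne0}A(\xi)V.
\]
The operator is \emph{canceling} if $E_0=\{0\}$. When $k\ge d$, it is \emph{weakly canceling} if
\begin{equation}\label{eq:wc}
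\int_{\mathbb S^{d-1}}\xi^{\otimes(k-d)}\otimes A^\dagger(\xi)e\dd\sigma(\xi)=0\qquad\text{for every }e\in E_0.
\end{equation}

For a nonempty open set $\Omega\subseteq\rd$, let $V_0^A(\Omega)$ be the completion of $C_c^\infty(\Omega;V)$ in the norm $\|u\|_A=\|A(D)u\|_1$. Whenever $I$ is bounded on $C_c^\infty(\Omega;V)$, we extend it by continuity. Stolyarov \cite{St:22} proved that
\[
\|\nabla^{k-1}u\|_{d/(d-1),1}\le C\|u\|_A
\]
for every elliptic canceling operator. Combined with the classical Sobolev--Lorentz inequality (\cite{P:66}), this gives, for such operators,
\begin{equation}\label{eq:stol}
\|\nabla^{k-m}u\|_{d/(d-m),1}\le C\|u\|_A,\qquad1\le m\le\min\{k,d-1\}.
\end{equation}
Rai\c t\u a \cite{Ra:19} proved that \eqref{emb:inf} is bounded if and only if $A(D)$ is weakly canceling.

We use the compatibility conditions as in \cite{VS:13,BVS:14}. The homogeneous polynomial
\[
L(\xi)=\det(A(\xi)^*A(\xi))\big(\mathrm{Id}-A(\xi)A^\dagger(\xi)\big)=\sum_{|\beta|=l}L_\beta\xi^\beta
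\]
satisfies $\ker L(\xi)=A(\xi)V$ for $\xi\ne0$. Hence $L(D)A(D)=0$ and $\bigcap_\beta\ker L_\beta=E_0$. Every $e\in E_0^\perp$ can therefore be written as $\sum_\beta L_\beta^*e_\beta$, with $e_\beta$ depending linearly on $e$. Set $\pi_e(x)=\sum_{|\beta|=l}x^\beta e_\beta/\beta!$ and $L^*(D)=\sum L_\beta^*\partial^\beta$. Then
\begin{equation}\label{eq:pi}
L^*(D)\pi_e\equiv e\qquad\text{for every }e\in E_0^\perp.
\end{equation}

Let $0<\alpha\le d$. A \emph{kernel of order $\alpha$} is a smooth function $K$ on $\rd\setminus\{0\}$, homogeneous of degree $\alpha-d$, whose values are linear maps $E\to E'$. The multiplier
\[
M_m(\xi)=i^{-m}\xi^{\otimes(k-m)}\otimes A^\dagger(\xi)
\]
is homogeneous of degree $-m$. For $1\le m\le\min\{k,d-1\}$, its inverse Fourier transform $K$ is a kernel of order $m$ (see \cite[Section~7.1]{H:90}), and
\begin{equation}\label{eq:rep}
\nabla^{k-m}u=K*A(D)u\qquad\text{for every }u\in C_c^\infty(\rd;V).
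\end{equation}

Finally, let $B$ be a ball of radius $r$. We denote by $\T(B)$ the set of all $\varphi\in C_c^\infty(B;E)$ such that $\|\nabla^i\varphi\|_\infty\le r^{-i}$ for $0\le i\le d+1$. For $f\in C_c^\infty(\rd;E)$ we put
\[
a_f(B)=\sup_{\varphi\in\T(B)}\Big|\int f\cdot\varphi\Big|,\qquad[f]=\sup_Ba_f(B).
\]
Note that $[f]\le\|f\|_1$.

Fix a nonnegative $\theta\in C_c^\infty(\{1/4<|x|<1\})$ with $\sum_{j\in\Z}\theta(2^jx)=1$ for $x\ne0$. For a kernel $K$ of order $\alpha$, let $K_j=\theta(2^j\,\cdot)K$. Then $K*f=\sum_jK_j*f$ pointwise. The rows of $K_j(x-\cdot)$ and of its derivatives are multiples of functions in $\T(B(x,2^{-j}))$, and homogeneity gives
\begin{equation}\label{eq:pieces}
\begin{aligned}
|K_j*f(x)|&\le C2^{j(d-\alpha)}a_f(B(x,2^{-j})),\\
|\nabla K_j*f(x)|&\le C2^{j(d-\alpha+1)}[f].
\end{aligned}
\end{equation}

\section{Bernstein numbers of limiting embeddings}\label{sec:main}

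All the lower bounds come from dilation invariance. The separation of scales in the Lorentz norm used in the next proof is that of \cite[Proposition~3.1]{LM:23}.

\begin{proposition}\label{prop:lower}
Let $I$ be either \eqref{emb:lor} or \eqref{emb:inf}, and set $p=q=\infty$ in the second case. Assume that $I$ is bounded. Then the numbers $b_n=b_n(I)$ are positive and independent of $\Omega$, and the following statements hold.
\begin{enumerate}[(i)]
\item If $1<q\le p$, then $b_n\ge\|I\|n^{-1/q'}$ for every $n$, and
\[
\lim_{n\to\infty}n^{1/q'}b_n=\sup_{n\in\N}n^{1/q'}b_n\in(0,\infty].
\]
\item If $q=1$, then $b_n=\|I\|$ for every $n$, and $I$ is not strictly singular.
\item If $p<q\le\infty$, then $b_n\ge C^{-1}n^{-1/p'}$ for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The numbers are positive because $I$ is injective on $C_c^\infty(\Omega;V)$. Translations and the dilations $u\mapsto t^{d-k}u(t\,\cdot)$ preserve both $\|u\|_A$ and $\|Iu\|_{p,q}$. They move any finite-dimensional space of test functions into any prescribed ball. Thus $b_n$ does not depend on $\Omega$.

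Let $q\le p$. Take spaces $X_1,X_2\subseteq C_c^\infty(\rd;V)$ of dimensions $n_1,n_2$ such that $\|Iu\|_{p,q}\ge\beta_i\|u\|_A$ on $X_i$, where $\beta_i>0$. Move $X_2$ into a ball of small measure $\tau$ that is disjoint from the supports of the functions in $X_1$. Let $u_i\in X_i$ and $h_i=Iu_i$.

We have $(h_1+h_2)^*\ge\max\{h_1^*,h_2^*\}$, and $h_2^*$ vanishes on $(\tau,\infty)$. For $p<\infty$ it follows that
\[
\|h_1+h_2\|_{p,q}^q\ge\|h_1\|_{p,q}^q+\|h_2\|_{p,q}^q-\frac pq\,\tau^{q/p}\|h_1\|_\infty^q.
\]
Since $X_1$ is finite dimensional, the last term is $o(1)\|h_1\|_{p,q}^q$ as $\tau\to0$, uniformly in $u_1$. For $p=q=\infty$ we simply have $\|h_1+h_2\|_\infty=\max_i\|h_i\|_\infty$. Moreover,
\[
\|u_1+u_2\|_A\le\beta_1^{-1}\|h_1\|_{p,q}+\beta_2^{-1}\|h_2\|_{p,q}.
\]
H\"older's inequality now yields
\[
b_{n_1+n_2}^{-q'}\le b_{n_1}^{-q'}+b_{n_2}^{-q'}\quad\text{if }q>1,\qquad
b_{n_1+n_2}\ge\min\{b_{n_1},b_{n_2}\}\quad\text{if }q=1.
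\]
As $b_n\le b_1=\|I\|$, we obtain (i) from Fekete's lemma, as well as the first assertion of (ii).

Next fix $u\in C_c^\infty(\rd;V)$ with $\|u\|_A=1$, and let $h=Iu$. To finish (ii), choose $0<s_1<s_2$ such that
\[
\int_{s_1}^{s_2}s^{1/p-1}h^*(s)\dd s\ge\tfrac12\|h\|_{p,1}.
\]
Let $u_j$ be translates of $t_j^{d-k}u(t_j\,\cdot)$ with disjoint supports in $\Omega$. Here $t_j$ grows so fast that the intervals $(s_1t_j^{-d},s_2t_j^{-d})$ are disjoint. For a finite sum $v=\sum c_ju_j$, we use $(Iv)^*\ge|c_j|(Iu_j)^*$ on the $j$-th interval. This gives
\[
\|Iv\|_{p,1}\ge\tfrac12\|h\|_{p,1}\sum|c_j|=\tfrac12\|h\|_{p,1}\|v\|_A.
\]

For (iii), let $u_1,\dots,u_n$ be translates of $u$ with disjoint supports, and let $v=\sum c_ju_j$. Then
\[
\|h\|_1\|v\|_A=\|Iv\|_1\le p'(n|\spt h|)^{1/p'}\|Iv\|_{p,\infty}\le Cn^{1/p'}\|Iv\|_{p,q}.\qedhere
\]
\end{proof}

We turn to the upper bounds. The first lemma combines Lewis' change of density \cite{Lew:78} with a Gaussian argument of the kind introduced by Gluskin \cite{G:89}. It is related to \cite[Lemma~2.9]{BG:89} and \cite[Lemma~3.2]{LM:23}. The subgaussian bound in the latter would lose a logarithm when the maximum over proportionally many sets is taken, and we need to avoid this loss.

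\begin{lemma}\label{lem:flat}
Let $F\subseteq C_c^\infty(\rd;E)$ be a subspace of dimension $n$. There is an absolutely continuous probability measure $\nu$ on $\rd$ with the following property. If $F_0\subseteq F$ is a subspace with $\dim F_0\ge n/2$, and $\Gamma_1,\dots,\Gamma_J$ are measurable sets with $J\le n/100$, then some $f\in F_0$ satisfies
\[
\|f\|_1=1\qquad\text{and}\qquad\int_{\Gamma_j}|f|\le16\,\nu(\Gamma_j)\quad\text{for }j=1,\dots,J.
\]
\end{lemma}

\begin{proof}
For $(f_1,\dots,f_n)\in F^n$, write $S=(\sum|f_i|^2)^{1/2}$. Among the tuples with $\int S\le\sqrt n$, choose one that maximizes the absolute value of the determinant with respect to a fixed basis. It is a basis, and $\int S=\sqrt n$.

Perturb the tuple by a matrix $\mathrm{Id}+tH$ and differentiate at $t=0$, which is allowed by dominated convergence. The Lagrange multiplier rule shows that the matrix with entries $\int_{\{S>0\}}f_i\cdot f_j/S$ is scalar. Its trace is $\sqrt n$. Thus $g=S/\sqrt n$ is a probability density, and
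\begin{equation}\label{eq:lewis}
\int_{\{g>0\}}\frac{f_i\cdot f_j}g=\delta_{ij}.
\end{equation}
Set $\mathrm d\nu=g\dd x$.

An orthogonal change of basis preserves $S$ and \eqref{eq:lewis}. So we may assume that $F_0$ is spanned by $f_1,\dots,f_N$, where $N\ge n/2$. For $c\in\R^N$, let $f_c=\sum_{i\le N}c_if_i$ and $\Phi(c)=\|f_c\|_1$. By \eqref{eq:lewis} and the Cauchy--Schwarz inequality, $\Phi$ is $1$-Lipschitz.

Put $S_0^2=\sum_{i\le N}|f_i|^2$. The second Gaussian moment of $|f_c(x)|$ is $S_0(x)^2$, and the fourth is at most $3S_0(x)^4$. By H\"older's inequality, the first is at least $S_0(x)/\sqrt3$. Hence
\[
\int\Phi\dd\gamma\ge\frac1{\sqrt3}\int_{\{S>0\}}\frac{S_0^2}S=\frac N{\sqrt{3n}}>\frac{\sqrt n}4.
\]
By \eqref{eq:conc}, the set $\{\Phi\le\sqrt n/8\}$ has Gaussian measure at most $e^{-n/128}$.

The Gaussian mean of $\int_{\Gamma_j}|f_c|$ is at most $\int_{\Gamma_j}S=\sqrt n\,\nu(\Gamma_j)$. Therefore the symmetric convex set
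\[
U_j=\Big\{c\in\R^N\colon\int_{\Gamma_j}|f_c|\le2\sqrt n\,\nu(\Gamma_j)\Big\}
\]
has measure at least $1/2$. By \eqref{eq:gci}, we have $\gamma(\bigcap U_j)\ge2^{-n/100}>e^{-n/128}$. So there is $c\in\bigcap U_j$ with $\Phi(c)>\sqrt n/8$, and we take $f=f_c/\Phi(c)$.
\end{proof}

For a finite Borel measure $\mu$ and a cube $Q$, let
\[
w_\mu(Q)=\frac1{\ell(Q)}\inf_{x\in\rd}\int_Q|y-x|\dd\mu(y).
\]
This measures how far $\mu$ is from a point mass on $Q$. The same quantity appears in Stolyarov's work on Maz'ya's inequalities \cite{St:24}. We need a weak type estimate for it, which will be applied both to $|f|\dd x$ and to a counting measure.

\begin{lemma}\label{lem:disp}
For every finite Borel measure $\mu$ on $\rd$ and every $t>0$,
\[
\#\{Q\in\D\colon w_\mu(Q)>t\}\le C\mu(\rd)/t.
\]
\end{lemma}

\begin{proof}
It is enough to treat one dyadic system. For each cube $Q$, choose a child $Q^\sharp$ of largest measure, and set $b(Q)=\mu(Q\setminus Q^\sharp)$. We first claim that
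\begin{equation}\label{eq:branch}
\#\{Q\colon b(Q)>t\}\le2^d\mu(\rd)/t.
\end{equation}
Let $\mathcal F$ be a finite family of cubes with $b(Q)>t$. Each of them has two children of measure greater than $2^{-d}t$. Mark two such children for every $Q\in\mathcal F$, so that $2\#\mathcal F$ cubes are marked.

If one marked cube strictly contains another, then it also contains the parent of the latter, which belongs to $\mathcal F$. This has two consequences. First, to each marked cube containing a member of $\mathcal F$ we may assign a maximal such member, and this assignment is injective. Second, the remaining marked cubes are pairwise disjoint. By the first consequence there are at least $\#\mathcal F$ remaining cubes, and so \eqref{eq:branch} follows from the second.

Now put $Q^{(0)}=Q$ and $Q^{(j+1)}=(Q^{(j)})^\sharp$. Taking for $x$ the common point of the closures of these cubes, we see that
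\[
w_\mu(Q)\le\sqrt d\sum_{j\ge0}2^{-j}b(Q^{(j)}).
\]
If $w_\mu(Q)>t$, then $b(Q^{(j)})>C^{-1}2^{j/2}t$ for some $j$. For fixed $j$, the map $Q\mapsto Q^{(j)}$ is injective. By \eqref{eq:branch}, the number of such cubes $Q$ is at most $C\sum_{j\ge0}2^{-j/2}\mu(\rd)/t$.
\end{proof}

The next proposition is the core of the paper. It involves no differential constraint. The partition into cubes with holes is in the spirit of \cite{CDPX:99}. In the case $\alpha=d$ we impose conditions on both the field and its potential. The second family of conditions is indexed by a form of the well-separated pair decomposition of \cite{CK:95}.

\begin{proposition}\label{prop:select}
Let $K$ be a kernel of order $\alpha\in(0,d]$, and let $p=d/(d-\alpha)\in(1,\infty]$. Every $n$-dimensional subspace $F\subseteq C_c^\infty(\rd;E)$ contains a function $f$ such that
\[
\|f\|_1=1,\qquad[f]\le\frac Cn,\qquad\|K*f\|_{p,\infty}\le Cn^{-\alpha/d}.
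\]
\end{proposition}

\begin{proof}
Let $\delta=\kappa/n$, where $\kappa$ is a large constant to be chosen. If $n\le\kappa$, any normalized $f$ will do, by \eqref{eq:weak} or, when $\alpha=d$, by the boundedness of $K$. So assume that $\delta<1$. Let $\nu$ be the measure from Lemma~\ref{lem:flat}. Fix a cube $Q_0$ containing the supports of all the functions in $F$.

\smallskip
\emph{Step 1: the partition.} We select dyadic subcubes of $Q_0$ one at a time. Let $U$ be the union of those already selected. If $\nu(Q_0\setminus U)>\delta$, select a minimal dyadic cube $Q\subseteq Q_0$ with $\nu(Q\setminus U)>\delta$. It exists because $\nu$ is absolutely continuous, and minimality gives $\nu(Q\setminus U)\le2^d\delta$. The process stops after at most $1/\delta$ steps. Let $\cS$ consist of the selected cubes and $Q_0$.

A selected cube is never contained in an earlier one. Consequently, the \emph{cells}
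\[
\Gamma_Q=Q\setminus\bigcup\{Q'\in\cS\colon Q'\subsetneq Q\},\qquad Q\in\cS,
\]
form a partition of $Q_0$, and
\begin{equation}\label{eq:cells}
\#\cS\le2/\delta,\qquad\nu(\Gamma_Q)\le2^d\delta.
\end{equation}
Let $Z$ be the set of all vertices of the cubes in $\cS$, so that $\#Z\le C/\delta$. We record two geometric properties.
\begin{enumerate}[(a)]
\item A ball of radius $r$ meets at most $C$ cells $\Gamma_Q$ with $\ell(Q)\ge r/\sqrt d$.
\item Let $x\in\rd$ and $0\le s<t\le\infty$. If no $z\in Z$ satisfies $s<|z-x|<t$, then the set $\{y\colon s<|y-x|<t/2\}$ meets at most $C$ cells.
\end{enumerate}
For (a), consider the dyadic subcubes $R$ of $Q_0$ that meet the ball and satisfy $r/\sqrt d\le\ell(R)<2r/\sqrt d$. There are at most $C$ of them. A cell $\Gamma_Q$ as in (a) meets one such $R$. Then $Q$ is the smallest member of $\cS$ containing $R$, so $R$ determines $Q$.

For (b), suppose that $Q\in\cS$ meets the set in question. By convexity, some vertex $z$ of $Q$ has $|z-x|>s$, and hence $|z-x|\ge t$. This is impossible if $t=\infty$. Otherwise $\ell(Q)\ge t/(2\sqrt d)$, and (a) applies with $r=t/2$.

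\smallskip
\emph{Step 2: the linear conditions.} We require that
\begin{equation}\label{eq:moments}
\int_{\Gamma_Q}f\cdot P=0
\end{equation}
for every $Q\in\cS$ and every $E$-valued polynomial $P$ of degree at most $d$.

If $\alpha=d$, we impose further conditions. For distinct $z,z'\in Z$, use \eqref{eq:third} to choose $Q(z,z')\in\D$ such that
\begin{equation}\label{eq:pair}
B(z,2|z-z'|)\subseteq Q(z,z'),\qquad\ell(Q(z,z'))\le24|z-z'|.
\end{equation}
If $\mu$ is the counting measure on $Z$, then $w_\mu(Q(z,z'))\ge1/24$. By Lemma~\ref{lem:disp}, there are at most $C\#Z$ distinct cubes among the $Q(z,z')$. For each such cube $Q$, with center $x_Q$, we require that
\begin{equation}\label{eq:anchor}
\sum_{j\colon2^{-j}\ge\ell(Q)}K_j*f(x_Q)=0.
\end{equation}
The sum has finitely many nonzero terms, because $f$ has compact support.

Altogether we have at most $C_0/\delta$ scalar linear conditions, where $C_0$ does not depend on $\kappa$. Take $\kappa=\max\{200,2C_0\}$. Then $\#\cS\le n/100$, and the conditions define a subspace $F_0\subseteq F$ of dimension at least $n/2$. Lemma~\ref{lem:flat} and \eqref{eq:cells} provide $f\in F_0$ with $\|f\|_1=1$ and
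\begin{equation}\label{eq:mass}
\int_{\Gamma_Q}|f|\le\varepsilon:=\frac{2^{d+4}\kappa}n\qquad\text{for every }Q\in\cS.
\end{equation}

\smallskip
\emph{Step 3: the estimate of $[f]$.} Let $B$ be a ball of radius $r$, and let $\varphi\in\T(B)$. Split $\int f\cdot\varphi$ according to the cells. By (a) and \eqref{eq:mass}, the cells with $\ell(Q)\ge r$ contribute at most $C\varepsilon$.

If $\ell(Q)<r$, subtract from $\varphi$ its Taylor polynomial of degree $d$ at a point of $Q$. By \eqref{eq:moments} and \eqref{eq:mass},
\[
\Big|\int_{\Gamma_Q}f\cdot\varphi\Big|\le C\varepsilon\,(\ell(Q)/r)^{d+1}.
\]
At most $C(r/\ell)^d$ dyadic subcubes of $Q_0$ of a given side $\ell<r$ meet $B$. Summing a geometric series over $\ell$, we obtain
\begin{equation}\label{eq:bump}
[f]\le C\varepsilon.
\end{equation}

\smallskip
\emph{Step 4: the case $\alpha<d$.} Let $x\notin Z$ and $s=\dist(x,Z)$. By \eqref{eq:pieces} and \eqref{eq:bump},
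\[
\sum_{j\colon2^{-j}\ge s/2}|K_j*f(x)|\le C\varepsilon s^{\alpha-d}.
\]
The other terms involve only the values of $f$ in $B(x,s/2)\setminus\{x\}$. By (b), this set meets at most $C$ cells. Therefore
\[
|K*f(x)|\le C\varepsilon\dist(x,Z)^{\alpha-d}+C\max_{Q\in\cS}R_\alpha(|f|\chi_{\Gamma_Q})(x).
\]
Using \eqref{eq:weak} and \eqref{eq:mass}, we find that
\[
|\{|K*f|>t\}|\le C(\#Z+\#\cS)(\varepsilon/t)^p\le Cn(\varepsilon/t)^p
\]
for every $t>0$. Thus $\|K*f\|_{p,\infty}\le C\varepsilon n^{1/p}\le Cn^{-\alpha/d}$.

\smallskip
\emph{Step 5: the case $\alpha=d$.} Let $x\notin Z$. Let $z$ be a point of $Z$ nearest to $x$, and put $s=|x-z|$. Define
\[
t=\min\{|x-z'|\colon z'\in Z,\ |x-z'|>2s\},
\]
with $t=\infty$ if there is no such point. By (b) and \eqref{eq:mass}, the set
\[
G=\{y\colon0<|y-x|<s/2\}\cup\{y\colon2s<|y-x|<t/2\}
\]
satisfies $\int_G|f|\le C\varepsilon$.

The functions $K_j(x-\cdot)$ are supported in the annuli $\{2^{-j-2}<|y-x|<2^{-j}\}$, and $\sum_j|K_j|\le C$. Among the annuli with $2^{-j}\le36t$, all but at most $C$ are contained in $G$. Each exceptional term is at most $C[f]$ by \eqref{eq:pieces}. Hence
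\begin{equation}\label{eq:near}
\sum_{j\colon2^{-j}\le36t}|K_j*f(x)|\le C\int_G|f|+C[f]\le C\varepsilon.
\end{equation}
If $t=\infty$, this already bounds $K*f(x)$.

Otherwise, let $z'$ realize the minimum, and set $Q=Q(z,z')$. Since $s<t/2$, we have $t/2<|z-z'|<3t/2$. By \eqref{eq:pair}, it follows that $x\in Q$ and $\ell(Q)\le36t$. The function
\[
\Psi=\sum_{j\colon2^{-j}\ge\ell(Q)}K_j*f
\]
vanishes at $x_Q$ by \eqref{eq:anchor}. Moreover, $|\nabla\Psi|\le C[f]/\ell(Q)$ by \eqref{eq:pieces}. So $|\Psi(x)|\le C\varepsilon$. Every term of $K*f(x)-\Psi(x)$ occurs in \eqref{eq:near}. We conclude that $|K*f(x)|\le C\varepsilon\le C/n$.
\end{proof}

Cancellation enters in the passage from the weak Lebesgue norm to the strong one. It does so through a refined Sobolev inequality. For the gradient, inequalities of this type are due to \cite{CDPX:99,CDDD:03,Led:03}. As in \cite{CDDD:03}, we deduce ours from a weak $\ell^1$ estimate for local coefficients.

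\begin{lemma}\label{lem:refined}
Let $A(D)$ be elliptic and canceling. Let $K$ be a kernel of order $\alpha\in(0,d)$, and let $p=d/(d-\alpha)$. Every $f\in C_c^\infty(\rd;E)$ with $L(D)f=0$ satisfies
\[
\|K*f\|_p\le C\|f\|_1^{1/p}[f]^{1-1/p}.
\]
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. We first show that, for every ball $B$ of radius $r$ and every $x_0\in\rd$,
\begin{equation}\label{eq:cancel}
a_f(B)\le\frac Cr\int_{3B}|y-x_0|\,|f(y)|\dd y.
\end{equation}
Let $\varphi\in\T(B)$. If $x_0\notin B$, then $|\varphi(y)|\le|y-x_0|/r$, which suffices.

If $x_0\in B$, put $e=\varphi(x_0)$. Since $E_0=\{0\}$, the polynomial $\pi_e$ is defined. Fix $\eta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let
\[
\psi=L^*(D)\Big(\eta\Big(\frac{\cdot-x_0}r\Big)\pi_e(\cdot-x_0)\Big).
\]
Integration by parts gives $\int f\cdot\psi=0$. The function $\psi$ is supported in $3B$, and it equals $e$ on $B(x_0,r)$ by \eqref{eq:pi}. It is bounded by $C$, because $\pi_e$ is homogeneous of degree $l$ and $|e|\le1$. Hence $|\varphi(y)-\psi(y)|\le C|y-x_0|/r$ for every $y$, and \eqref{eq:cancel} follows.

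Let $\mathrm d\mu=|f|\dd x$, and put $c_Q=\min\{[f],w_\mu(Q)\}$ for $Q\in\D$. By \eqref{eq:third}, the ball $B(x,3\cdot2^{-j})$ lies in some $Q\in\D$ with $\ell(Q)\le36\cdot2^{-j}$. For this cube, \eqref{eq:cancel} gives $a_f(B(x,2^{-j}))\le Cc_Q$. For fixed $x$, each cube arises from at most $C$ values of $j$. So \eqref{eq:pieces} implies that
\begin{equation}\label{eq:dyadic}
|K*f|\le C\sum_{Q\in\D}c_Q|Q|^{-1/p}\chi_Q.
\end{equation}

We use a standard estimate from nonlinear approximation (cf.~\cite{T:98}). If $\mathcal F\subseteq\D$ is finite, then at each point the sum $\sum_{Q\in\mathcal F}|Q|^{-1/p}\chi_Q$ is at most $C$ times its largest term. Its norm in $L^p$ is therefore at most $C(\#\mathcal F)^{1/p}$.

Apply this to the families
\[
\mathcal F_i=\{Q\in\D\colon2^{-i-1}[f]<c_Q\le2^{-i}[f]\},\qquad i\ge0.
\]
By Lemma~\ref{lem:disp}, we have $\#\mathcal F_i\le C2^i\|f\|_1/[f]$. Since $p>1$, \eqref{eq:dyadic} yields
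\[
\|K*f\|_p\le C\sum_{i\ge0}2^{-i}[f]\Big(\frac{2^i\|f\|_1}{[f]}\Big)^{1/p}\le C\|f\|_1^{1/p}[f]^{1-1/p}.\qedhere
\]
\end{proof}

We can now determine the Bernstein numbers of \eqref{emb:lor}.

\begin{theorem}\label{thm:lor}
Let $A(D)$ be elliptic of order $k$, and let $\Omega\subseteq\rd$ be a nonempty open set. Let $1\le m\le\min\{k,d-1\}$, $p=d/(d-m)$ and $q\in[1,\infty]$. If $q<\infty$, assume that $A(D)$ is canceling. Put
\[
\omega=\min\Big\{\frac md,\,1-\frac1q\Big\}.
\]
Then the map $I=\nabla^{k-m}\colon V_0^A(\Omega)\to L^{p,q}(\Omega)$ satisfies
\begin{equation}\label{eq:main}
C^{-1}n^{-\omega}\le b_n(I)\le Cn^{-\omega}\qquad\text{for every }n\in\N,
\end{equation}
where $C$ depends only on $A(D)$, $m$ and $q$. If $q\le p$, then $\lim_{n\to\infty}n^\omega b_n(I)$ exists, lies in $[\|I\|,\infty)$, and does not depend on $\Omega$.

Consequently, $I$ is finitely strictly singular for $q>1$. For $q=1$, we have $b_n(I)=\|I\|$ for every $n$, and $I$ is not strictly singular.
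\end{theorem}

\begin{proof}
The map is bounded by \eqref{eq:stol} if $q<\infty$, and by \eqref{eq:rep} and \eqref{eq:weak} if $q=\infty$. Since $1/p'=m/d$, Proposition~\ref{prop:lower} reduces all the assertions to the upper bound in \eqref{eq:main}.

Let $X_n\subseteq C_c^\infty(\Omega;V)$ be a subspace of dimension $n$. By ellipticity, $F=A(D)X_n$ has dimension $n$ too. Apply Proposition~\ref{prop:select} to $F$ and the kernel in \eqref{eq:rep}. We obtain $u\in X_n$ such that
\[
\|u\|_A=1,\qquad[A(D)u]\le C/n,\qquad\|Iu\|_{p,\infty}\le Cn^{-m/d}.
\]
This settles the case $q=\infty$.

If $A(D)$ is canceling, then Lemma~\ref{lem:refined} gives
\[
\|Iu\|_p\le Cn^{-1/p'}=Cn^{-m/d}.
\]
This settles the case $p\le q<\infty$.

Finally, let $1\le q<p$, and write $1/q=(1-\vartheta)+\vartheta/p$ with $\vartheta\in[0,1)$. By H\"older's inequality and \eqref{eq:stol},
\[
\|Iu\|_{p,q}\le\|Iu\|_{p,1}^{1-\vartheta}\|Iu\|_p^{\vartheta}\le Cn^{-\vartheta/p'}=Cn^{-(1-1/q)}.\qedhere
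\]
\end{proof}

It remains to treat the uniform norm. Here the natural kernel has a logarithmic term, which we remove by the device of \cite{BVS:14,Ra:19}. Recall that weak cancellation is necessary for the boundedness of \eqref{emb:inf}, so the hypothesis below cannot be relaxed.

\begin{theorem}\label{thm:inf}
Let $A(D)$ be elliptic and weakly canceling of order $k\ge d$, and let $\Omega\subseteq\rd$ be a nonempty open set. Then the map $I=\nabla^{k-d}\colon V_0^A(\Omega)\to L^\infty(\Omega)$ satisfies
\[
\frac{\|I\|}n\le b_n(I)\le\frac Cn\qquad\text{for every }n\in\N,
\]
where $C$ depends only on $A(D)$. The limit $\lim_{n\to\infty}nb_n(I)$ exists and does not depend on $\Omega$. Consequently, $I$ is finitely strictly singular.
\end{theorem}

\begin{proof}
It suffices to find a kernel $K$ of order $d$ for which \eqref{eq:rep} holds with $m=d$. Indeed, such a kernel is bounded, so $I$ is bounded. Proposition~\ref{prop:select}, applied to $A(D)X_n$, then gives the upper bound, and Proposition~\ref{prop:lower}(i) gives the rest.

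The multipliers $i\xi_jM_d(\xi)$ are homogeneous of degree $1-d$. Their inverse Fourier transforms are smooth away from the origin, homogeneous of degree $-1$, and locally integrable. They form a curl-free field, so they are the partial derivatives of some $\widetilde K\in W^{1,1}_{\mathrm{loc}}(\rd)$.

For $t>0$, the function $\widetilde K(t\,\cdot)-\widetilde K$ has zero gradient, so it is constant. This constant is a continuous additive function of $\log t$. Thus
\[
\widetilde K(x)=H(x)+\Lambda\log|x|,
\]
where $H$ is a kernel of order $d$ and $\Lambda$ is a constant matrix.

Let $u\in C_c^\infty(\rd;V)$ and $f=A(D)u$. The function $\widetilde K*f-\nabla^{k-d}u$ has zero gradient. It tends to zero at infinity, because $\int f=0$ and $\nabla\widetilde K$ decays. Therefore $\nabla^{k-d}u=\widetilde K*f$.

To identify $\Lambda$, take a radial Schwartz function $\rho$ with $\widehat\rho=1$ near the origin, and let $\rho_t=t^{-d}\rho(\cdot/t)$. The Fourier transform of $\widetilde K$ agrees with $M_d$ away from the origin. Hence
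\begin{align*}
-\Lambda\log t=\int\widetilde K\,(\rho_1-\rho_t)&=\frac1{(2\pi)^d}\int M_d(\xi)\big(\widehat\rho(\xi)-\widehat\rho(t\xi)\big)\dd\xi\\
&=\frac{\log t}{(2\pi)^d}\int_{\mathbb S^{d-1}}M_d\dd\sigma.
\end{align*}
By \eqref{eq:wc}, the matrix $\Lambda$ vanishes on $E_0$. In other words, each row $e$ of $\Lambda$ lies in $E_0^\perp$.

For such a row, the function $\pi_e\log|\cdot|$ belongs to $W^{l,1}_{\mathrm{loc}}(\rd)$. By \eqref{eq:pi} and the Leibniz rule,
\[
L^*(D)(\pi_e\log|\cdot|)=e\log|\cdot|+H_e,
\]
where $H_e$ is smooth away from the origin and homogeneous of degree zero. The convolution of the left-hand side with $f$ vanishes, since $L(D)f=0$. We may therefore replace each row $e\log|\cdot|$ of $\Lambda\log|\cdot|$ by $-H_e$ without changing $\widetilde K*f$. This produces the required kernel $K$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:refined} uses only that $L(D)$ is a homogeneous operator with $\bigcap_\beta\ker L_\beta=\{0\}$. It therefore applies to every cocanceling constraint in the sense of \cite{VS:13}, and in particular to the divergence.

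For example, let $X$ be an $n$-dimensional space of smooth, compactly supported, divergence-free fields on $\R^3$. Apply Proposition~\ref{prop:select} and Lemma~\ref{lem:refined} to the curls of these fields and the Biot--Savart kernel. We obtain a nonzero $u\in X$ with
\[
\|u\|_{L^{3/2}}\le Cn^{-1/3}\|\operatorname{curl}u\|_{L^1}.
\]
Thus a linear space on which the Bourgain--Brezis inequality for the curl is reversed with constant $M$ has dimension at most $CM^3$.
\end{remark}

\end{document}
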